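\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\IKP}{\mathrm{IKP}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Def}{\operatorname{def}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Seq}{\operatorname{Seq}}
\newcommand{\tv}[1]{[\![#1]\!]}
\newcommand{\up}{{\uparrow}}
\newcommand{\cat}{{}^\frown}
\title{Separations in intuitionistic $L$\\ without Cohen reals or pseudo-well-orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lubarsky showed that admissibility, $\Pi_2$-Reflection, Resolvability and $\Sigma_1$ Dependent Choice, which go together in classical $L$, come apart in intuitionistic $L$. We give a short, elementary proof of his three separations, using well-founded trees, finite supports and counting. The method also answers the first two questions of his paper.
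\end{abstract}

\section{Introduction}

Intuitionistic Kripke--Platek set theory, $\IKP$, has the axioms Extensionality, Empty Set, Pairing, Union, Infinity (``$\omega$ exists''), $\in$-Induction, $\Delta_0$-Separation and $\Delta_0$-Collection. Following \cite{friends}, we consider three further principles. Parameters are allowed throughout.

\begin{description}
\item[$\Sigma_1$-DC.] If $\varphi$ is $\Sigma_1$ and $\forall x\exists y\,\varphi(x,y)$, then some function $f$ on $\omega$ satisfies $\varphi(f(n),f(n+1))$ for all $n$.
\item[$\Pi_2$-Reflection.] If $\varphi$ is $\Delta_0$ and $\forall x\exists y\,\varphi(x,y)$, then for every $a$ there is $b\supseteq a$ with $\forall x\in b\,\exists y\in b\,\varphi(x,y)$.
\item[Resolvability.] There are a $\Delta_1$ class $O$ of ordinals, linearly ordered by $\in$, and a $\Delta_1$ function $F$ on $O$ such that $V=\bigcup_{\alpha\in O}F(\alpha)$.
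\end{description}

An ordinal is a transitive set of transitive sets, and linearity means trichotomy. When we assert that a class $X$ is $\Delta_1$, we supply $\Delta_0$ formulas $\tau,\theta$ with
\begin{equation}\label{delta}
\forall x\exists w\,\tau(x,w),\qquad
\forall x\forall w\,\bigl(\tau(x,w)\to(x\in X\leftrightarrow\theta(x,w))\bigr).
\end{equation}
Then $X$ is both $\Sigma_1$ and $\Pi_1$, and the pair $\tau\wedge\theta$, $\tau\wedge\neg\theta$ is a $\Delta_1$ definition in the sense of \cite[\S2]{friends}. The graph of a total $\Sigma_1$ function has this form: let $w$ consist of the value and a witness for it.

\begin{theorem}
There are Kripke models of $\IKP+V{=}L$ together with each of the following:
\begin{enumerate}
\item[(a)] Resolvability $+\ \neg\Sigma_1$-DC;
\item[(b)] $\Pi_2$-Reflection $+\ \neg\Sigma_1$-DC $+\ \neg$Resolvability;
\item[(c)] $\neg\Pi_2$-Reflection;
\item[(d)] $\Sigma_1$-DC $+\ \neg$Resolvability.
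\end{enumerate}
\end{theorem}

The negation of a scheme means the negation of one universally closed instance. By $\neg$Resolvability we mean that every pair of definable classes $O,F$, of any complexity, is forced not to be a resolution. In (a), as in \cite{friends}, $F$ is a $\Delta_1$ function on the whole model.

\paragraph{Previous results.}
The main theorem of Lubarsky \cite[\S4]{friends} consists of (a), (b) and a weak form of (c): his third model does not force $\Pi_2$-Reflection, but does force its double negation. His proof develops a theory of internal branches through a tree of truth values. For (a) and (b) it codes Cohen generic reals by such branches, and it refutes Resolvability by analysing the Cohen forcing relation for statements about the Kripke model. The third model is a union of admissible Kripke structures along a cut, chosen by diagonalization, in a recursive pseudo-well-ordering. I know of no other proof.

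\paragraph{What is new.}
Sections \ref{prelim}--\ref{clocks} prove (a)--(c) with none of this machinery and without using any result of \cite{friends}. Reflection fails because a nonempty subset of a well-founded tree has a maximal node. Dependent Choice fails by a transposition of two coordinates. Resolvability fails because $\aleph_1<\aleph_2$. We use all countable ordinals where Lubarsky uses the recursive ones, so that Collection comes from closure under countable unions. Part (c) answers Question~2 of \cite{friends}. Part (d), proved in a separate final section, answers Question~1.

\paragraph{Borrowed ideas.}
Coding by small nonclassical ordinals, and iterating definability above them to obtain (a), come from \cite{friends}. Incomparable ordinals contained in $\omega$ were used by Wang \cite{wang} to obtain $V=L$ in a realizability model. Eventually constant Kripke sets appear in \cite{czf}. Well-founded subtrees were used in a classical forcing construction by Friedman, Gitman and Kanovei \cite{fgk} to obtain Collection without Reflection. The finite support argument is Fraenkel's.

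\section{Preliminaries}\label{prelim}

\subsection*{The constructible hierarchy}

We use the standard facts that $\IKP$ proves $\Sigma$-Collection, $\Sigma$-Replacement and $\Sigma$-Recursion, and that $\Def(X)$, the set of subsets of $X$ definable over $(X,\in)$ with parameters, is a provably total $\Sigma_1$ operation \cite{IL,MR}. A transitive class satisfying $\IKP$ is closed under all provably total $\Sigma_1$ operations and computes them correctly.

Work in $\IKP$. For every set $z$ put $L_z=\bigcup_{y\in z}\Def(L_y)$. By induction, $L_z$ is transitive and equals $L_{\rk z}$, where $\rk z$ is the ordinal $\bigcup_{y\in z}(\rk y+1)$. So $L=\bigcup_zL_z$ is the usual constructible universe, and
\begin{equation}\label{levels}
L_z\in L,\qquad L_{\bigcup b}=\bigcup_{z\in b}L_z .
\end{equation}

We need the basic theorem that $L$ satisfies $\IKP+V{=}L$ \cite{IL,MR}. The axioms of $\IKP$ are checked as they are classically. For $V=L$, here is the argument. We show by $\in$-induction that each $z$ has some $z^*\in L$ with $L_{z^*}=L_z$. By $\Sigma$-Collection, some $L_w$ contains a suitable $y^*$ for every $y\in z$. Then $z^*=\{v\in L_w:\Def(L_v)\subseteq L_z\}$ works, and it lies in $L$ because $L$ satisfies $\IKP$.

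\begin{lemma}[$\IKP$; cf.\ \cite{wang}]\label{small}
If $\gamma\subseteq\omega$ is transitive, then $\gamma=L_\gamma\cap\omega$, so $\gamma\in L$. In particular, every subset of $1$ is in $L$.
\end{lemma}
\begin{proof}
The usual induction gives $L_n\cap\omega=n$ for $n\in\omega$. Hence $L_\gamma\cap\omega=\bigcup_{n\in\gamma}(L_{n+1}\cap\omega)=\bigcup_{n\in\gamma}(n+1)=\gamma$.
\end{proof}

\subsection*{Countable names}

Our metatheory is $\mathrm{ZFC}+V{=}L$. This costs nothing, since our models are sets and forcing in a set-sized Kripke model is absolute. We use the usual Heyting-valued semantics \cite{grayson}, restricted to countable names.

Let $P$ be a partial order with a least node, and let $\up p=\{q:q\ge p\}$. The upward closed subsets of $P$, or \emph{upsets}, form a Heyting algebra, with $U\Rightarrow U'=\{p:\up p\cap U\subseteq U'\}$. Recursively, a \emph{name} is a function from a countable set of names to upsets. If $Z$ is a countable set of names, $Z^\bullet$ is the name with domain $Z$ and constant value $P$. Each hereditarily countable set $u$ has the \emph{check name} $\check u=\{\check v:v\in u\}^\bullet$.

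Let $N$ be a set of names such that $\dom x\subseteq N$ for all $x\in N$. We regard $N$ as a Kripke model with the same domain at every node. Writing $\tv\varphi=\{p:p\Vdash\varphi\}$, we define the atomic formulas by
\begin{align*}
\tv{x\in y}&=\bigcup_{z\in\dom y}y(z)\cap\tv{x=z},\\
\tv{x=y}&=\bigcap_{z\in\dom x}\bigl(x(z)\Rightarrow\tv{z\in y}\bigr)\ \cap\bigcap_{z\in\dom y}\bigl(y(z)\Rightarrow\tv{z\in x}\bigr).
\end{align*}
As usual, the equality axioms and Extensionality hold, and
\[
\tv{\exists y\in x\,\varphi}=\bigcup_{y\in\dom x}x(y)\cap\tv{\varphi(y)},\qquad
\tv{\forall y\in x\,\varphi}=\bigcap_{y\in\dom x}\bigl(x(y)\Rightarrow\tv{\varphi(y)}\bigr).
\]
A definable class $M$ of $N$ is again a Kripke model, with domain $\{x:p\Vdash x\in M\}$ at $p$. We write $L^N$ for the model given by the class $L$.

An \emph{algebra} will be a family $H$ of upsets containing $\emptyset$ and $P$ and closed under $\Rightarrow$, countable unions and countable intersections. An \emph{$H$-name} is a name all of whose values, hereditarily, lie in $H$. Induction on names and formulas gives the following for $\Delta_0$ formulas $\varphi$.

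\begin{enumerate}
\item[(N1)] On check names, $\tv\varphi$ is $P$ if $\varphi$ is true and $\emptyset$ if it is false.
\item[(N2)] On $H$-names, $\tv\varphi\in H$.
\item[(N3)] Let $h:P\to P$ be a surjection with $h[\up p]=\up h(p)$ for all $p$. Let $h^*x$ result from $x$ by hereditarily replacing each value $U$ by $h^{-1}U$. Then $\tv{\varphi(h^*\vec x)}=h^{-1}\tv{\varphi(\vec x)}$.
\end{enumerate}
For (N3), note that $h^{-1}$ is injective and preserves unions, intersections and $\Rightarrow$.

\begin{lemma}\label{basic}
Suppose $N$ contains the check names and, for all $a,b\in N$ and all $\Delta_0$ formulas $\varphi$ with parameters in $N$, the names
\[
\{a,b\}^\bullet,\qquad
\Bigl\langle\tv{\exists y\in a\;z\in y}:z\in\bigcup_{y\in\dom a}\dom y\Bigr\rangle,\qquad
\bigl\langle a(y)\cap\tv{\varphi(y)}:y\in\dom a\bigr\rangle .
\]
Then $N$ satisfies all axioms of $\IKP$ except possibly Collection.
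\end{lemma}
\begin{proof}
These names witness Pairing, Union and Separation. The names $\check 0$ and $\check\omega$ witness Empty Set and Infinity. Induction on names gives $\in$-Induction.
\end{proof}

\section{Well-founded trees: proof of (c)}

Let $P=\omega^{<\omega}$, ordered by extension. In this section a \emph{tree} is a nonempty subset of $P$ that is closed under initial segments and has \emph{no infinite branch}. An \emph{exit} of a tree $T$ is a minimal node outside $T$. Let $T^+$ be the tree consisting of $T$ and its exits. Every node has an extension outside $T$, and every node outside $T$ extends a unique exit.

Say that $p$ \emph{decides} an upset $U$ if $\up p\subseteq U$ or $\up p\cap U=\emptyset$. The upsets decided by every node outside $T$ form an algebra $H_T$; we call its names \emph{$T$-names}. Let $N$ be the set of names that are $T$-names for some tree $T$.

\begin{lemma}
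$N$ satisfies $\IKP$.
\end{lemma}
\begin{proof}
The union of two trees is a tree, so Lemma~\ref{basic} applies by (N2). For Collection, suppose $p\Vdash\forall x\in a\,\exists y\,\varphi(x,y)$ with $\varphi$ a $\Delta_0$ formula. Choose a tree $T\ni p$ such that $a$ and the parameters are $T$-names. List as $(x_n,p_n)$, $n\in J\subseteq\omega$, all pairs with
\[
x_n\in\dom a,\qquad p\le p_n\in T^+\cap a(x_n).
\]
For each $n$ choose a tree $T_n$ and a $T_n$-name $y_n$ with $p_n\Vdash\varphi(x_n,y_n)$.

The union of the $T_n$ may have an infinite branch, so we move them apart. For each exit $e$ of $T$ choose $e_n\ge e$ outside $T_n$. Let $h_n$ be the identity on $T^+$, and above each exit $e$ put
\[
h_n(e\cat m\cat s)=\begin{cases}e\cat s&\text{if }m=n,\\ e_n\cat s&\text{if }m\ne n\end{cases}
\qquad(m\in\omega,\ s\in P).
\]
Then $h_n$ maps each cone $\up e$ onto itself and satisfies the hypothesis of (N3). It fixes $p_n$, and $h_n^*$ fixes all $T$-names. Hence $p_n\Vdash\varphi(x_n,h_n^*y_n)$. The set
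\[
T'=T^+\cup\{e\cat n\cat s: e\text{ an exit of }T,\ n\in J,\ e\cat s\in T_n\}
\]
is a tree, because an infinite branch would pass through some $e\cat n$ and yield one in $T_n$. Each $h_n$ sends nodes outside $T'$ to nodes outside $T_n$. So every $h_n^*y_n$ is a $T'$-name, and $b=\{h_n^*y_n:n\in J\}^\bullet$ belongs to $N$.

Finally, let $x\in\dom a$ and $p\le q\in a(x)$. Put $q'=q$ if $q\in T$, and otherwise let $q'$ be the exit below $q$. Since $p\in T$ and exits decide $a(x)$, the pair $(x,q')$ is on our list. Thus $q\Vdash\exists y\in b\,\varphi(x,y)$, as required.
\end{proof}

It follows that $L^N$ satisfies $\IKP+V{=}L$. We show that it refutes Reflection for
\[
\varphi(x,y):\qquad \neg\neg(0\in y)\ \wedge\ \bigl((0\in x\to0\in y)\to(0\in x\vee0\notin x)\bigr).
\]
For a tree $T$, let $t_T$ be the $T$-name $\{(\check0,P\setminus T)\}$. It names a subset of $1$, so it is forced to be in $L$ by Lemma~\ref{small}.

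\emph{The hypothesis of Reflection holds.} Given a $T$-name $x$, take $y=t_{T^+}$. Every node forces $\neg\neg(0\in y)$. If $p$ does not decide $\tv{0\in x}\in H_T$, then $p\in T$ and some exit of $T$ above $p$ forces $0\in x$. That exit does not force $0\in y$, so $p\nVdash 0\in x\to0\in y$. Hence every node forces $\varphi(x,y)$.

\emph{No node forces the conclusion.} Given $p$, choose a tree $S\ni p$, so that $p$ does not decide $\tv{0\in t_S}$. The conclusion for $a=\{t_S\}$ would give a $T$-name $b$, for some $T$, with
\[
p\Vdash t_S\in b\ \wedge\ \forall x\in b\,\exists y\in b\,\varphi(x,y).
\]
Let $W$ be the set of $q\ge p$ for which there is an $x$ such that $q\Vdash x\in b$ and $q$ does not decide $\tv{0\in x}$. Then $p\in W$. Also $W\subseteq T$, since $x$ can be taken in $\dom b$. So $W$ has a maximal node $q$, with witness $x$.

Choose $y$ with $q\Vdash y\in b\wedge\varphi(x,y)$. By maximality every $r>q$ decides $\tv{0\in y}$, and so forces $0\in y$ by the first conjunct of $\varphi$. As $q$ itself does not force $0\in x$, we get $q\Vdash0\in x\to0\in y$. By the second conjunct, $q$ decides $\tv{0\in x}$. This contradiction proves (c). \qed

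\section{Finite supports: proofs of (b) and (a)}\label{clocks}

Now let $P$ be the set of functions $p:\omega_2\to\omega$ with finitely many nonzero values, ordered pointwise. Any two nodes have a common extension. Let $H$ be the algebra of upsets $U$ such that membership in $U$ depends on only countably many coordinates. For $i<\omega_2$ define the $H$-name $\gamma_i$ by
\[
\gamma_i(\check n)=\{p:n<p(i)\}\qquad(n\in\omega),
\]
and put $A=\{\gamma_i:i<\omega\}^\bullet$. Each $\gamma_i$ names a transitive subset of $\omega$. If $i\ne j$, every node has an extension $q$ with $q(i)>q(j)$, so
\begin{equation}\label{anti}
\tv{\gamma_i\subseteq\gamma_j}=\emptyset\qquad(i\ne j).
\end{equation}

Let $\Gamma$ be the countable group of permutations of $\omega_2$ that move only finitely many points, all in $\omega$. It acts on names by (N3), applied to the maps $p\mapsto p\circ\pi$. Thus $\pi\gamma_i=\gamma_{\pi(i)}$. A finite set $E\subseteq\omega$ \emph{supports} $x$ if $\pi x=x$ whenever $\pi\in\Gamma$ fixes $E$ pointwise.

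Let $N$ be the set of hereditarily finitely supported $H$-names. It is closed under $\Gamma$ and contains $A$, the $\gamma_i$ and the check names. If $Z\subseteq N$ is countable and closed under $\Gamma$, then $Z^\bullet\in N$.

\begin{lemma}\label{ikp}
$N$ satisfies $\IKP$.
\end{lemma}
\begin{proof}
By (N2) and (N3), each name in Lemma~\ref{basic} is an $H$-name supported by the union of supports of its parameters. For Collection, suppose $p\Vdash\forall x\in a\,\exists y\,\varphi(x,y)$. Choose a countable $S\subseteq\omega_2$ such that $p$ vanishes off $S$ and each value of $a$ depends only on $S$.

There are countably many pairs $(x,q)$ such that $x\in\dom a$, $p\le q\in a(x)$ and $q$ vanishes off $S$. For each choose $y\in N$ with $q\Vdash\varphi(x,y)$, and let $Z$ be the closure of these witnesses under $\Gamma$. Whenever $p\le r\in a(x)$, setting $r$ to zero off $S$ gives such a pair $(x,q)$ with $q\le r$. Hence $p\Vdash\forall x\in a\,\exists y\in Z^\bullet\,\varphi(x,y)$.
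\end{proof}

\begin{lemma}\label{nodc}
Let $M$ be a transitive class of $N$ that satisfies $\IKP$ and has $L_A$ as an element. Then $A\in M$, and $M$ satisfies $\neg\Sigma_1$-DC.
\end{lemma}
\begin{proof}
First argue inside $N$. The set $D=\{y\cap\omega:y\in L_A\}$ is in $M$. For $\gamma\in A$ we have $L_\gamma\in L_A$, and every member of $L_A$ is a subset of some such $L_\gamma$. By Lemma~\ref{small}, $A\subseteq D$ and every member of $D$ is a subset of a member of $A$. So \eqref{anti} gives
\[
A=\{d\in D:\forall d'\in D\,(d\subseteq d'\to d=d')\}\in M.
\]

Let $\Seq(x)$ say that $x$ is an injection from a natural number into $A$, and consider the $\Delta_0$ formula
\[
\varphi(x,y):\qquad\Seq(y)\wedge\bigl(\Seq(x)\to x\subseteq y\wedge\dom x\in\dom y\bigr).
\]
For a finite injective sequence $s$ from $\omega$, let $\gamma_s$ name the sequence $\langle\gamma_{s(k)}:k<|s|\rangle$, which is in $M$. Fix a name $x$. A node forcing $\Seq(x)$ forces $x=\gamma_s$ for some $s$. By \eqref{anti} and the existence of common extensions, $s$ does not depend on the node. Let $t$ be an injective proper extension of $s$, or the empty sequence if no node forces $\Seq(x)$. Then every node forces $\varphi(x,\gamma_t)$. Thus $M$ satisfies $\forall x\exists y\,\varphi$.

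Suppose $p$ forces that $f$ is a dependent choice sequence for $\varphi$. Taking $\bigcup_{n\ge1}f(n)$, we obtain $g\in N$ that $p$ forces to be an injection of $\omega$ into $A$. Choose a support $E$ of $g$ such that $p$ vanishes on $\omega\setminus E$. By injectivity, $p\Vdash g(\check n)=\gamma_i$ for some $n$ and some $i\in\omega\setminus E$. Transposing $i$ with another $j\in\omega\setminus E$ fixes $p$ and $g$. So $p\Vdash g(\check n)=\gamma_j$ by (N3), contrary to \eqref{anti}.
\end{proof}

\subsection*{Proof of (b)}

The model is $L^N$. It satisfies $\IKP+V{=}L+\neg\Sigma_1$-DC by Lemmas \ref{ikp} and \ref{nodc}.

\emph{Reflection holds.} Suppose $p$ forces $a\subseteq L_{z_0}$ and $\forall x\in L\,\exists y\in L\,\varphi(x,y)$, with $\varphi$ a $\Delta_0$ formula. For each $z\in N$, $\Sigma$-Collection and \eqref{levels} give $z'\in N$ with
\[
p\Vdash\forall x\in L_z\,\exists y\in L_{z'}\,\varphi(x,y).
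\]
Let $Z$ be the closure of $\{z_0\}$ under $z\mapsto z'$ and $\Gamma$. It is countable, so $Z^\bullet\in N$. By \eqref{levels}, $p$ forces that $b=\bigcup_{z\in Z^\bullet}L_z$ is a transitive member of $L$ with $a\subseteq b$ and $\forall x\in b\,\exists y\in b\,\varphi(x,y)$.

\emph{Resolvability fails.} Suppose $p$ forces that $O,F$ resolve $L$. Identify names that $p$ forces to be equal. Each name then has only countably many members at $p$. So the members of $O$ at $p$ form a linear order in which every point has countably many predecessors. Such an order has size at most $\aleph_1$, since any subset of size $\aleph_1$ is cofinal. Each $F(\alpha)$ has countably many members at $p$, so $L$ has at most $\aleph_1$ members at $p$. But by Lemma~\ref{small} and \eqref{anti}, the $\gamma_i$ are $\aleph_2$ distinct members. \qed

\subsection*{Proof of (a)}

We cut $N$ down to a hierarchy of length $\omega_1$. First we show that the check ordinals form a $\Delta_1$ class.

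Let $\rho(x)=\sup\{\rho(y)+1:y\in\dom x\}<\omega_1$ be the rank of a name. A simultaneous induction on $x$ shows that, for every node $p$,
\begin{equation}\label{rank}
p\Vdash\check\alpha\in x\ \text{ implies }\ \alpha<\rho(x),\qquad
p\Vdash\check\alpha\subseteq x\ \text{ implies }\ \alpha\le\rho(x).
\end{equation}
Let $C(\delta,e)$ be the $\Delta_0$ statement that $\delta$ is an ordinal, linearly ordered by $\in$, and that $e$ maps $\omega$ onto $\delta$. Put
\[
O=\{x:\exists\delta\,\exists e\,(C(\delta,e)\wedge x\in\delta)\}.
\]

\begin{lemma}\label{standard}
In $N$, and in any transitive class of $N$ that satisfies $\IKP$ and contains the check names, $p\Vdash x\in O$ if and only if $p\Vdash x=\check\alpha$ for some $\alpha<\omega_1$. Moreover, $O$ is $\Delta_1$ there.
\end{lemma}
\begin{proof}
Suppose $p\Vdash C(\delta,e)$, and write $mRn$ if $p\Vdash e(\check m)\in e(\check n)$. The three cases of trichotomy exclude one another, so every $q\ge p$ gives the same relation. It is well-founded, because the least rank of a name that $p$ forces to equal $e(\check n)$ decreases along it. Put $u_n=\{u_m:mRn\}$. As $\delta$ is forced to be transitive, induction along $R$ gives $p\Vdash e(\check n)=\check u_n$. Thus $p$ forces $\delta$ to equal a check name, which by (N1) is that of a countable ordinal. Conversely, every nonzero countable ordinal has an enumeration, and their check names satisfy $C$. This proves the first assertion.

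For \eqref{delta}, let $w=\langle\delta,e\rangle$, let $\tau$ be $C(\delta,e)\wedge\neg(\delta\subseteq x)$, and let $\theta$ be $x\in\delta$. By \eqref{rank}, the ordinal $\rho(x)+1$ and an enumeration of it provide a witness to $\tau$. The first assertion and the linearity of the check ordinals give $\tau\to(x\in O\leftrightarrow\theta)$.
\end{proof}

Inside $N$, define by $\Sigma$-Recursion
\[
\eta(x)=A\cup x\cup\{\eta(y):y\in x\},\qquad
F(x)=L_{\eta(x)}=L_A\cup L_x\cup\bigcup_{y\in x}\Def(F(y)).
\]
The model is the class $M=\bigcup_{\alpha\in O}F(\alpha)$.

This is an increasing union of transitive sets with $\Def(F(\alpha))\subseteq F(\alpha+1)$. It contains every check name: a hereditarily countable $u$ lies in some $L_\alpha$ with $\alpha<\omega_1$, this $\Sigma_1$ fact has a hereditarily countable witness, and so $\check u\in L_{\check\alpha}$ is forced by (N1). Hence $M$ satisfies Empty Set, Infinity, Pairing, Union and $\Delta_0$-Separation. As a transitive class, it inherits Extensionality and $\in$-Induction.

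For Collection, suppose $p\Vdash\forall x\in a\,\exists y\in M\,\varphi(x,y)$ with $\varphi$ a $\Delta_0$ formula. By $\Sigma$-Collection in $N$ there is a name $b$ with
\[
p\Vdash\forall x\in a\,\exists\alpha\in b\,\bigl(\alpha\in O\wedge\exists y\in F(\alpha)\,\varphi(x,y)\bigr).
\]
Put $\beta=\rho(b)$. By Lemma~\ref{standard} and \eqref{rank}, $F(\check\beta)\in M$ is a bounding set. So $M$ satisfies $\IKP$.

Since $L_A=F(0)\in M$, Lemma~\ref{nodc} shows that $A\in M$ and that $M$ satisfies $\neg\Sigma_1$-DC. As $A\in M$, the class $M$ is closed under $\eta$ and $F$ and computes them correctly. It therefore satisfies
\[
V=\bigcup_{\alpha\in O}F(\alpha)=\bigcup_{\alpha\in O}L_{\eta(\alpha)}.
\]
This gives $V=L$ and, with Lemma~\ref{standard}, Resolvability. \qed

\medskip
This completes the proof of Lubarsky's theorem.

\section{Dropping the supports: proof of (d)}

Keep $P$ and $H$ from Section~\ref{clocks}, and let $N'$ consist of all $H$-names. The proof of Lemma~\ref{ikp}, with the trivial group, shows that $N'$ satisfies $\IKP$. The counting argument of (b) shows that it satisfies $\neg$Resolvability. If $p\Vdash\forall x\exists y\,\varphi(x,y)$, choose names $x_n$ successively with $p\Vdash\varphi(x_n,x_{n+1})$. The canonical name for the sequence $\langle x_n:n\in\omega\rangle$ is in $N'$, so $\Sigma_1$-DC holds.

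It remains to prove $V=L$. Given $x\in N'$, choose a countably infinite $S\subseteq\omega_2$ such that all values occurring hereditarily in $x$ depend only on $S$. Assign distinct primes $\ell_i$ to the $i\in S$, and put $c(p)=\prod_{i\in S}\ell_i^{\,p(i)}$. Then $c$ is monotone, and $c(p)$ determines $p$ on $S$. Define the name $\mu$ by $\mu(\check n)=\{p:n<c(p)\}$. It is forced to be in $L$ by Lemma~\ref{small}.

Let $\psi(Z)$ be the formula $\forall n\in Z\,(n\subseteq\mu\to n\in\mu)$. For $Z\subseteq\omega$, a node $p$ forces $\psi(\check Z)$ exactly when no $q\ge p$ has $c(q)\in Z$. So every upset $U$ depending only on $S$ satisfies
\[
U=\tv{\psi(\check Z_U)},\qquad\text{where }Z_U=c[P\setminus U].
\]
For $x$ and the names occurring hereditarily in it, define hereditarily countable codes by $k_y=\{\langle k_z,Z_{y(z)}\rangle:z\in\dom y\}$. Inside $N'$, define by $\Sigma$-Recursion on transitive closures
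\[
\val(u)=\{\val(v):\langle v,Z\rangle\in u\wedge\psi(Z)\}.
\]
By induction on these names, $\val(\check k_y)=y$ is forced. Now $\check k_x$ and $\mu$ lie in $L$, which satisfies $\IKP$ and so is closed under $\val$. Hence $x\in L$ is forced. \qed

\end{document}
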